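\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,amsmath,xspace}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cf}{\mathcal}
\newcommand{\MSOi}{\ensuremath{\mathrm{MSO}_1}\xspace}
\newcommand{\CMSOi}{\ensuremath{\mathrm{CMSO}_1}\xspace}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Shrub-depth: A Short Proof of the Transduction Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Which graph classes have the same encoding power as trees of a given height?
Ganian, Hlin\v{e}n\'y, Ne\v{s}et\v{r}il, Obdr\v{z}\'alek and Ossona de Mendez
showed that every class of bounded shrub-depth is equivalent, under \MSOi
transductions, to the class of trees of height at most $d$ for some $d$.
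We give a short proof of this theorem, including the value of $d$, directly
from the definitions. Taking connected components makes a tree-model
definable, and replacing the level of each node by a Strahler-type rank
removes all superfluous depth in one step.
\end{abstract}

\maketitle

\section{Introduction}

Shrub-depth~\cite{ghnoor12} measures how deep a tree is needed to describe
the graphs of a class, when adjacency must be read off from the colours of
two leaves and their distance. It is closely tied to the hierarchy of
Blumensath and Courcelle~\cite{bc10}, which compares classes by monadic
second-order transductions. The main theorem of Ganian, Hlin\v{e}n\'y,
Ne\v{s}et\v{r}il, Obdr\v{z}\'alek and Ossona de
Mendez~\cite[Theorem~4.9]{ghnoo19} describes the bottom of this hierarchy:
each class of bounded shrub-depth is equivalent to the class of all trees of
height at most $d$, where $d$ is its \emph{copying} shrub-depth.

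The difficulty is that a transduction is given only the graph and has to find
a tree in it. The proof in~\cite{ghnoo19} passes to an unsplittable
tree-model, reduces it to a kernel of bounded size, and uses the vertices of
the kernel to define the remainder of the model. For the last step it relies
on Gajarsk\'y and Hlin\v{e}n\'y~\cite[Lemma~5.10 and the proof of
Theorem~5.14]{gh15}.

Other ways of recovering a tree have been found since. The closest to ours is
due to Gajarsk\'y, Kreutzer, Ne\v{s}et\v{r}il, Ossona de Mendez, Pilipczuk,
Siebertz and Toru\'nczyk~\cite{sbe}. They pass from shrub-depth to SC-depth,
complement the edges on a guessed set, and apply an inductively constructed
transduction to all connected components in parallel. This makes the class
equivalent to a class of coloured trees of bounded height, to which the
classification in~\cite[Theorem~6.4]{bc10} applies. That is the simplest
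earlier route we know. It needs a further argument to identify $d$, since
passing to SC-depth changes the height. Related decompositions were
constructed by Chen and Flum~\cite{cf20} and by Ohlmann et
al.~\cite{oppt23}. The much more general theorems of Boja\'nczyk, Grohe and
Pilipczuk~\cite{bgp21} and of Siebertz~\cite{sie26} transduce decompositions
for bounded linear clique-width and bounded clique-width, respectively.

\smallskip
Our proof consists of two elementary lemmas on tree-models and invokes no
earlier result. The first takes the idea of connected components
from~\cite{sbe} and applies it to the tree-model itself. The depth, colours
and signature then stay unchanged, and one recursive formula replaces both
SC-depth and the parallel application of transductions. The second lemma
replaces the classification of classes of trees. It is related to the
arguments of \cite[Lemma~4.12]{bc10} and \cite[Lemma~4.10]{ghnoo19}, which
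lower the depth by one. We instead rank each node by the highest complete
$r$-ary tree below it, and observe that these ranks are already the levels of
a tree-model of the required depth. The rank is an $r$-ary version of the
classical Horton--Strahler number; compare also the notion of branching
in~\cite{bo24}.

\subsection*{Paper organization}
Section~\ref{sec:def} fixes the terminology, and Section~\ref{sec:hier}
contains the entire proof of the main theorem. Section~\ref{sec:stab} is a
supplement with short proofs of the companion results: stability of
shrub-depth under transductions, strictness of the hierarchy, and the
first-order version. Section~\ref{sec:concl} has some closing remarks.

\section{Common Definitions}\label{sec:def}

Graphs are finite, simple and undirected, and both graphs and classes are
nonempty. In a rooted tree $T$, we write $x\le y$ if $y$ lies on the path
from $x$ to the root, and then call $y$ an \emph{ancestor} of $x$. We write
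$x\wedge y$ for the least common ancestor and $T_x$ for the subtree rooted at
$x$. A one-node tree has height $0$. Let $\cf T_d$ be the class of rooted
trees of height at most $d$, and let $B_d^r$ be the complete $r$-ary tree of
height $d$.

We say that $T$ \emph{contains} a rooted tree $F$ if there is an injection
$f\colon V(F)\to V(T)$ such that $x\le y\iff f(x)\le f(y)$. This relation is
transitive. Note that $f$ need not preserve edges.

\subsection{Tree-models}

\begin{defi}[Tree-model \cite{ghnoor12,ghnoo19}]
Let $T$ be a rooted tree with leaf set $V(G)$, all leaves being at distance
$h$ from the root. The \emph{level} $\lev(x)$ of a node is its distance to the
leaves below it, and leaves $u,v$ \emph{meet on level} $\lev(u\wedge v)$. Let
$c\colon V(G)\to\{1,\dots,m\}$ be a colouring, and let the \emph{signature}
$S\subseteq\{1,\dots,m\}^2\times\{1,\dots,h\}$ be symmetric in its first two
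coordinates. Then $(T,c,S)$ is a \emph{tree-model of $G$ with $m$ colours and
depth $h$} if, for all distinct $u,v\in V(G)$,
\begin{equation}\label{eq:model}
 uv\in E(G)\iff \bigl(c(u),c(v),\lev(u\wedge v)\bigr)\in S.
\end{equation}
\end{defi}

Given $T$ and $c$, a suitable $S$ exists exactly when adjacency is determined
by the triple in~\eqref{eq:model}. The tree $T$ can be described by its
\emph{chain} of equivalence relations
${\sim_0}\subseteq\dots\subseteq{\sim_h}$ on $V(G)$, where $u\sim_i v$ means
$\lev(u\wedge v)\le i$. Here $\sim_0$ is equality and $\sim_h$ relates all
vertices. Conversely, every such chain defines a tree, whose nodes on level
$i$ are the classes of $\sim_i$.

\begin{defi}[Shrub-depth and copying shrub-depth \cite{ghnoo19}]
A \emph{$k$-copied tree-model of depth $d$} is a tree-model of depth $d+1$ in
which every class of $\sim_1$ has at most $k$ elements. The
\emph{shrub-depth} of a class $\cf G$ is the least $d$ such that, for some
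$m$, all graphs in $\cf G$ have tree-models with $m$ colours and depth $d$.
Its \emph{copying shrub-depth} is the least $d$ such that, for some $m$ and
$k$, they all have $k$-copied tree-models with $m$ colours and depth $d$.
\end{defi}

The two values differ by at most one, and $\cf G$ has \emph{bounded
shrub-depth} if they are finite.

\subsection{MSO logic and transductions}

The logic \MSOi quantifies over vertices and vertex sets of a labelled graph,
and \CMSOi can also test the size of a set modulo a constant. A rooted tree is
regarded as a graph with a label on its root.

A \emph{transduction} first labels the vertices of its input arbitrarily from
a fixed finite set. It then takes a fixed number $k$ of numbered copies of the
labelled graph, with a relation linking the copies of each vertex. Finally,
fixed formulas define the vertices, edges and labels of the output in this
structure, possibly subject to a sentence that the structure must satisfy. The
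transduction is \emph{non-copying} if $k=1$. We write $\cf K\sqsubseteq\cf L$
if $\cf K\subseteq\tau(\cf L)$, up to isomorphism, for some transduction
$\tau$, and $\cf K\equiv\cf L$ if this holds in both directions.

\section{The \MSOi Transduction Hierarchy}\label{sec:hier}

\begin{thm}[Ganian et al.~\cite{ghnoo19}]\label{thm:main}
Let $\cf G$ be a graph class of bounded shrub-depth, and let $d$ be its
copying shrub-depth. Then $\cf G\equiv\cf T_d$ under \MSOi transductions, and
hence under \CMSOi transductions. Moreover, $\cf T_d$ is obtained from $\cf G$
without copying.
\end{thm}

Two lemmas precede the proof. The first one provides a definable tree-model.

\begin{lem}\label{lem:define}
For all $h,m$ there are \MSOi formulas $\psi_0(x,y),\dots,\psi_h(x,y)$ with
the following property. If $(T',c,S)$ is a tree-model of $G$ with $m$ colours
and depth $h$, and each vertex $v$ is labelled by $(c(v),S)$, then these
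formulas define in $G$ the chain of a tree-model $(T,c,S)$ of~$G$.
\end{lem}

\begin{proof}
Say that distinct vertices $u,v$ \emph{violate level $i$} if exactly one of
$uv\in E(G)$ and $(c(u),c(v),i)\in S$ holds. Let $\sim_h$ relate all vertices.
For $i=h,\dots,1$, let $H_i$ be the graph on $V(G)$ whose edges are the pairs
$u\sim_i v$ that violate level $i$, and put
\[
 u\sim_{i-1}v\iff u\text{ and }v\text{ lie in the same component of }H_i.
\]
Clearly ${\sim_{i-1}}\subseteq{\sim_i}$. Violation is a quantifier-free
property of the labelled graph and connectivity is expressible in \MSOi, so
this recursion gives formulas $\psi_i$ for $\sim_i$ that depend only on $h,m$.

Let $(\sim'_i)$ be the chain of $T'$. We show ${\sim_i}\subseteq{\sim'_i}$ by
downward induction, the case $i=h$ being trivial. If the inclusion holds for
$i$, then the ends of an edge of $H_i$ meet in $T'$ on level at most $i$. They
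cannot meet on level exactly $i$, by~\eqref{eq:model}. So every edge of $H_i$,
and therefore every component, lies within a class of $\sim'_{i-1}$.

In particular $\sim_0$ is equality, and so $(\sim_i)$ is the chain of a tree
$T$. If distinct $u,v$ meet on level $i$ of $T$, then $u\sim_i v$ but
$uv\notin E(H_i)$. Thus they do not violate level $i$, which is
condition~\eqref{eq:model} for $(T,c,S)$.
\end{proof}

The second lemma flattens any tree-model that does not contain $B_d^r$.

\begin{lem}\label{lem:flatten}
Let $d,r\ge1$, and let $(T,c,S)$ be a tree-model of $G$ with $m$ colours and
depth $h$. Put $k=r^h$. If $T$ does not contain $B_d^r$, then $G$ has a
$k$-copied tree-model with $m(dk)^{h+1}$ colours and depth $d-1$.
\end{lem}

\begin{proof}
Let the \emph{rank} $\rk(x)$ of a node be the largest $j$ such that $T_x$
contains $B_j^r$. Ranks lie in $\{0,\dots,d-1\}$, vanish on leaves, and do not
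decrease towards the root. Delete the edges of $T$ whose ends differ in rank,
and call the resulting components \emph{blocks}. Thus a node shares its block
with all its ancestors of the same rank. Every node has fewer than $r$
children of its own rank, since $r$ children of rank $j$ force rank at least
$j+1$. Hence a block has at most $\sum_{i=0}^h(r-1)^i\le k$ nodes. In each
block, give the nodes distinct \emph{numbers} from $\{1,\dots,k\}$.

We now use ranks in place of levels. Let $\approx_0$ be equality on $V(G)$,
and put
\[
 u\approx_j v\iff \rk(u\wedge v)<j\qquad(1\le j\le d).
\]
These are equivalence relations, because $u\wedge w\le u\wedge v$ or
$u\wedge w\le v\wedge w$ for all $u,v,w$. They form the chain of a tree $U$ of
height $d$, in which distinct $u,v$ meet on level $\rk(u\wedge v)+1$. Each
class of $\approx_1$ lies within a block, and so has at most $k$ elements.

Write $u_i$ for the ancestor of a leaf $u$ on level $i$ of $T$. Let the new
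colour of $u$ consist of $c(u)$ and the ranks and numbers of $u_0,\dots,u_h$.
If $\rk(u\wedge v)=j$, then in $T$ we have
\[
 \lev(u\wedge v)=\min\{\,i:\ u_i\text{ and }v_i
   \text{ both have rank $j$ and have equal numbers}\,\}.
\]
Indeed, nodes $u_i,v_i$ of rank $j$ both lie in the block of $u\wedge v$, so
their numbers agree exactly when $u_i=v_i$. The new colours of $u,v$ and the
level on which they meet in $U$ therefore determine the triple
in~\eqref{eq:model}, and with it their adjacency. So $U$ is the required model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $m,k$ such that every $G\in\cf G$ has a $k$-copied tree-model with $m$
colours and depth $d$. Deleting the leaves of such a model gives a tree
$F\in\cf T_d$. Label each leaf $x$ of $F$ by the signature and by the list of
colours of its deleted children, and let the $i$-th of $k$ copies of $x$ stand
for its $i$-th child, if there is one. Distinct vertices with parents $x,y$
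meet on level $1+\frac12\dist_F(x,y)$, so~\eqref{eq:model} is a first-order
condition. Hence $\cf G\sqsubseteq\cf T_d$.

The converse is trivial for $d=0$, so let $d\ge1$. For each $G\in\cf G$, take
the definable tree-model of depth $h=d+1$ given by Lemma~\ref{lem:define}. Let
$F\in\cf T_d$. Form $F^+\in\cf T_d$ by attaching a new leaf $x^+$ to each
non-leaf node $x$ of $F$, and put $x^+=x$ for the leaves of $F$. Choose $r$
such that $B_d^r$ contains $F^+$. By Lemma~\ref{lem:flatten} and the
minimality of $d$, the definable tree $T$ of some $G\in\cf G$ contains
$B_d^r$. So we may identify the nodes of $F^+$ with nodes of $T$, keeping
their order.

For each $x\in V(F)$, pick a leaf $v_x\le x^+$ of $T$. These vertices of $G$
are distinct, as the nodes $x^+$ are pairwise incomparable. For $x,y\in V(F)$,
with levels taken in $T$,
\[
 x\le y\iff \lev(x)\le\lev(y)\ \text{ and }\ v_x\sim_{\lev(y)}v_y,
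\]
since the last condition says that $y$, like $x$, is an ancestor of $v_x$.
Label $G$ as in Lemma~\ref{lem:define}, and also mark each $v_x$ with
$\lev(x)$. A fixed formula built from $\psi_0,\dots,\psi_h$ then defines the
order of $F$ on the marked vertices. Its covering pairs are the edges of $F$
and its maximum is the root. This is a non-copying transduction independent
of $F$, and so $\cf T_d\sqsubseteq\cf G$.
\end{proof}

\section{Stability and Strictness}\label{sec:stab}

The proof of the main theorem is complete. We now turn to the other theorems
of \cite[Section~4]{ghnoo19}, none of which was needed above.

\subsection{Stability under transductions}

\begin{thm}[Ganian et al.~\cite{ghnoo19}]\label{thm:stable}
For every \CMSOi transduction $\tau$, the class $\tau(\cf T_d)$ has copying
shrub-depth at most $d$. If $\tau$ is non-copying, then $\tau(\cf T_d)$ has
shrub-depth at most $d$.
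\end{thm}

Every graph is interpreted in its labelled tree-model by~\eqref{eq:model}. So
the theorem shows that the classes of shrub-depth at most $d$ are exactly
those with a simple \CMSOi interpretation in coloured trees of height at most
$d$. Composing transductions, it also shows that copying shrub-depth cannot
increase under a \CMSOi transduction, nor shrub-depth under a non-copying one.
These are Theorems~4.1, 4.7 and~4.5 of~\cite{ghnoo19}.

In place of the kernels and automorphism orbits used there, we need two
textbook facts~\cite[Chapters~5 and~7]{ce12}. First, for every transduction
there are formulas $\varphi_{ij}(x,y)$ such that output vertices $(u,i)$ and
$(v,j)$, in copies $i$ and $j$, are adjacent exactly when the labelled input
satisfies $\varphi_{ij}(u,v)$. Second, fix a finite set of labels and an
integer $q$. The \emph{type} of a labelled rooted tree is the set of \CMSOi
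sentences true in it whose quantifier rank and moduli are at most $q$. There
are finitely many types, and they obey the \emph{composition rule}: the type
of a tree is determined by the labels of its root and the multiset of types of
the subtrees at the children of the root.

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Fix a labelled input $F\in\cf T_d$ with output $G$. Let $F[u,v]$ be $F$ with
new labels $X$ on $u$ and $Y$ on $v$. Choose $q$, depending only on $\tau$, so
that the type of $F[u,v]$ decides every $\varphi_{ij}(u,v)$. For $u<w$, let
$a_w(u)$ be the type of $F_x$ with $u$ labelled $X$, where $x$ is the child of
$w$ with $u\le x$. Let $a_w(w)$ be a special symbol.

Fix $w$ and consider the pairs $u,v$ with $u\wedge v=w$. No child of $w$ is
above both $u$ and $v$. Passing from $F$ to $F[u,v]$ therefore changes the
multiset of types at the children of $w$ by replacing one entry for each of
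$u,v$ that differs from $w$. Both the old and the new entry can be read off
from $a_w(u)$, respectively $a_w(v)$, by forgetting or renaming $X$ as needed.
These two values also tell which new labels $w$ gets, and nothing changes
outside $F_w$. By the composition rule, applied from $w$ up to the root, the
type of $F[u,v]$ is thus a function $f_w$ of $(a_w(u),a_w(v))$.

Let $\gamma(u)$ list the pairs $(f_w,a_w(u))$ over all ancestors $w$ of $u$,
starting at the root. The number of possible lists is bounded in terms of
$\tau$ and $d$. The type of $F[u,v]$ is determined by $\gamma(u)$, $\gamma(v)$
and the distance of $u\wedge v$ from the root. For $u=v$ it is determined by
$\gamma(u)$ alone.

Finally, grow leaves as in~\cite{ghnoo19}: attach to each node $u$ a path,
possibly of length zero, ending in a node $\hat u$ at distance $d$ from the
root. Then $\hat u\wedge\hat v=u\wedge v$ for $u\ne v$. Make each vertex
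$(u,i)$ of $G$ a child of $\hat u$ with colour $(\gamma(u),i)$, and delete the
nodes with no vertex of $G$ below them. This is a $k$-copied tree-model of $G$
of depth $d$, where $k$ is the number of copies. If $k=1$, contracting the
leaf edges gives an ordinary tree-model of depth $d$.
\end{proof}

\subsection{Wide trees and long paths}

The remaining two statements follow from one observation, a variant of an
argument in the proof of \cite[Theorem~3.7]{ghnoo19}.

\begin{lem}\label{lem:three}
Let $G$ have a tree-model with $m$ colours and positive depth. If an induced
subgraph of $G$ has more than $2m^2$ components, then one of them lies below a
single child of the root.
\end{lem}

\begin{proof}
Otherwise each component has an edge whose ends meet at the root. Among these
are three edges $u_1v_1,u_2v_2,u_3v_3$, from different components, such that
all $u_i$ have one colour and all $v_i$ have one colour. For $i\ne j$, the
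vertices $u_i,v_j$ are non-adjacent, so by~\eqref{eq:model} they lie below the
same child of the root. Following the sequence $u_1,v_2,u_3,v_1$, we find that
$u_1$ and $v_1$ do too, a contradiction.
\end{proof}

Part (a) below is due to Blumensath and Courcelle~\cite{bc10}. Regarding (b),
recovery of a tree by first-order means already appears
in~\cite{gh15,sbe,cf20}.

\begin{prop}\leavevmode
\begin{enumerate}
\item[(a)] $\cf T_{d+1}\not\sqsubseteq\cf T_d$ under \CMSOi transductions.
Hence a class is equivalent to $\cf T_d$ for at most one $d$.
\item[(b)] Theorem~\ref{thm:main} also holds for first-order transductions.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Otherwise Theorem~\ref{thm:stable} gives $m,k$ such that every graph
$B_{d+1}^r$ has a $k$-copied tree-model with $m$ colours and depth $d$. Take
$r>\max(2m^2,k)$. Deleting the root of $B_j^r$ leaves $r$ copies of
$B_{j-1}^r$. So $d$ applications of Lemma~\ref{lem:three} place a copy of
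$B_1^r$, which has more than $k$ vertices, below a node on level $1$. This is
impossible.

(b) Let $s=2m^2+1$. A path on $2sn$ vertices has an induced subgraph whose
components are $s$ paths on $n$ vertices. Tree-models restrict to induced
subgraphs, so by Lemma~\ref{lem:three} and induction on $h$, the path on
$(2s)^{h+1}$ vertices has no tree-model with $m$ colours and depth $h$. Each
graph $H_i$ in Lemma~\ref{lem:define} does have such a model, since its edges
are determined by $c(u)$, $c(v)$ and the level on which $u,v$ meet in $T$. As
shortest paths are induced, the components of $H_i$ have diameter less than
$(2s)^{h+1}$. Hence the formulas $\psi_i$ can be chosen first-order, and set
quantifiers were used nowhere else in Section~\ref{sec:hier}.
\end{proof}

\section{Concluding notes}\label{sec:concl}

Theorem~\ref{thm:main} accounts for every graph class that does not transduce
all paths, because Ossona de Mendez, Pilipczuk and Siebertz~\cite{ops22} have
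shown that such classes have bounded shrub-depth.

The paper~\cite{ghnoo19} closes by asking about the hierarchy for relational
structures of bounded shrub-depth. For arity at most two,
Section~\ref{sec:hier} needs only a change of notation. Let the colours record
unary relations and loops, let $S$ prescribe the relations that hold on an
ordered pair, and say that $u,v$ violate level $i$ if this prescription is
wrong for $(u,v)$ or for $(v,u)$. For higher arity, a wrongly predicted tuple
need not single out a pair of elements that must stay together, and our proof
of Lemma~\ref{lem:define} does not apply as it stands.

\end{document}
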